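\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

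\begin{document}

\title[Ball complements and sphere maps]{Ball complements and $m$-fold sphere maps in low target dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Al Helal, Lebl, and Nandi identified the proper holomorphic maps of ball
complements with the polynomial proper maps of balls that tend to infinity at
infinity, and left open whether the last condition is needed.
We prove that for maps from dimension $n \geq 2$ to dimension $N$ it can be
dropped if and only if $N \leq 3n-3$.
We also replace the degree hypothesis in their classification of maps taking
$m$ concentric spheres to concentric spheres by a bound on $N$.
The bound is sharp for $m=2$ and is within a factor of two of the best possible
for all $n$ and $m$.
As a consequence, we classify the proper maps of annuli for $N < n(n+3)/2$.
\end{abstract}

\maketitle

\section{Introduction}

Proper holomorphic maps from the unit ball $\B_n \subset \C^n$, $n \geq 2$, to
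$\B_N$ are rigid when $N$ is small and plentiful when $N$ is large.
Forstneri\v{c}~\cite{Fo} proved that enough boundary regularity makes them
rational, and D'Angelo~\cite{DA} described how to construct the polynomial ones.
Faran~\cite{Fa} classified the rational maps from $\B_2$ to $\B_3$.
For $n \geq 4$, work of Huang~\cite{Hu99}, Huang--Ji--Xu~\cite{HJX06}, and
Andrews--Huang--Ji--Yin~\cite{AHJY}, among others, carries the classification up
to $N = 3n-3$.

Al Helal, Lebl, and Nandi~\cite{ALN} studied the corresponding problem for
complements and differences of balls.
By \cite[Theorem~1.1]{ALN}, the proper holomorphic maps
$\C^n \setminus \overline{\B_n} \to \C^N \setminus \overline{\B_N}$, $n \geq 2$,
are exactly the polynomial maps $p$ that take $\B_n$ properly to $\B_N$ and
satisfy
\begin{equation} \label{eq:growth}
\norm{p(z)} \to \infty \quad \text{as} \quad \norm{z} \to \infty .
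\end{equation}
They verified \eqref{eq:growth} when $p(0)=0$ and when the top degree part of $p$
has no zero on the sphere, and they left open whether it always holds.
Our first theorem answers this question for every pair of dimensions.

\begin{theorem} \label{thm:complements}
Let $2 \leq n \leq N$.
\begin{enumerate}
\item
A polynomial proper map $p \colon \B_n \to \B_N$ satisfies \eqref{eq:growth} if
$N \leq 3n-3$ or if $\deg p \leq 2$.
In particular, for $N \leq 3n-3$, the proper holomorphic maps
$\C^n \setminus \overline{\B_n} \to \C^N \setminus \overline{\B_N}$
are exactly the polynomial maps that take $\B_n$ properly to $\B_N$.
\item
If $N \geq 3n-2$, then for every $b \in \B_N \setminus \{0\}$ there is a
polynomial proper map $p \colon \B_n \to \B_N$ of degree $3$ with $p(0)=b$ for
which \eqref{eq:growth} fails.
\end{enumerate}
\end{theorem}

Thus none of the three sufficient conditions $N \leq 3n-3$, $\deg p \leq 2$, and
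$p(0)=0$ can be relaxed. For instance,
\[
(z_1,z_2) \mapsto \frac{1}{\sqrt{6}}
\Bigl( z_1(z_1z_2-2),\ z_2(2z_1z_2-1),\ \sqrt{2}\,(z_1z_2+1),\ \sqrt{3}\,z_2^3 \Bigr)
\]
takes $\B_2$ properly to $\B_4$ and stays bounded along $(t,2/t)$ as
$t \to \infty$.
For $n \neq 3$, part (i) follows quickly from the quadratic case and the
classifications above. These do not cover maps from $\B_3$ to $\B_6$, which we
treat by a syzygy argument.

Differences of concentric balls lead to the following notion from \cite{ALN}.

\begin{definition}
Let $f = \frac{p}{q} \colon \C^n \dashrightarrow \C^N$ be a rational map in lowest
terms. It is an \emph{$m$-fold sphere map} if there are radii
$0 < r_1 < \cdots < r_m$ and $R_1,\ldots,R_m > 0$ such that $q(z) \neq 0$ and
$\norm{f(z)} = R_j$ whenever $\norm{z} = r_j$.
It is an \emph{$\infty$-fold sphere map} if this holds for infinitely many radii.
\end{definition}

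Let $H_k$ be the homogeneous map with linearly independent components and
$\norm{H_k(z)}^2 = \norm{z}^{2k}$. The number of its components is
\[
h_k = \binom{n+k-1}{k}, \qquad \text{and} \qquad
h_0 + h_1 + \cdots + h_m = \binom{n+m}{m} .
\]
By \cite[Theorem~1.4]{ALN}, for $n \geq 2$, an $\infty$-fold sphere map is, up to
a unitary and zero components, a finite direct sum of multiples of the $H_k$.
The same theorem says that an $m$-fold sphere map is $\infty$-fold if its degree
is less than $m$, or if it is a polynomial of degree at most $m$.
We reach this conclusion with no assumption on the degree.

\begin{theorem} \label{thm:mfold}
Let $n \geq 2$ and $2 \leq m < \infty$. A rational $m$-fold sphere map
$f \colon \C^n \dashrightarrow \C^N$ is an $\infty$-fold sphere map if
\begin{enumerate}
\item $f$ is a polynomial and $N < \binom{n+m}{m}$, or
\item $N < \max \bigl\{ h_m + h_{m-1},\ \frac{1}{2}\binom{n+m}{m} \bigr\}$.
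\end{enumerate}
On the other hand, for any radii $r_1 < \cdots < r_m$, there is a rational
$m$-fold sphere map with $N = \binom{n+m}{m} - \lceil m/2 \rceil$ that is not
$(m+1)$-fold. If $n=2$, there is a polynomial one with $N = \binom{m+2}{2}$.
\end{theorem}

So (i) is sharp for $n=2$ and all $m$, and (ii) is sharp for $m=2$ and all $n$.
For $m \geq 3$ we do not determine the exact threshold for rational maps.
The bound in (ii) is always within a factor of two of it, and for fixed $m$ the
two differ by $O(n^{m-2})$ while both have order $n^m$.
The case $m=2$ gives a classification of maps of annuli.

\begin{corollary} \label{cor:annuli}
Let $n \geq 2$, $r,R \in (0,1)$, and $N < \frac{n(n+3)}{2}$.
Every proper holomorphic map
$f \colon \B_n \setminus r\overline{\B_n} \to \B_N \setminus R\overline{\B_N}$
has the form
\[
f = U \bigl( \sqrt{1-c^2}\, H_d \oplus c \oplus 0 \bigr),
\]
where $U$ is unitary, $0 \leq c < 1$, and either $d \in \{1,2\}$ or
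$(n,d) = (2,3)$. Here the component $c$ is omitted if $c=0$.
The bound on $N$ is sharp.
\end{corollary}

The closest earlier results are in a second paper of Al Helal, Lebl, and
Nandi~\cite{ALN2}. They show that maps of annuli are affine when
$N < \binom{n+1}{2}$, and they classify them when $(n,N) = (2,3)$ and when the
degree is two. Their list in degree two contains nonpolynomial maps with
$N = \frac{n(n+3)}{2}$. By the corollary, no nonpolynomial map of any degree has a
smaller target.

Section~\ref{sec:complements} contains the proof of
Theorem~\ref{thm:complements}. In section~\ref{sec:mfold}, we prove
Theorem~\ref{thm:mfold}, first for polynomial and then for rational maps.
Corollary~\ref{cor:annuli} is deduced in section~\ref{sec:annuli}.

\section{Maps of ball complements} \label{sec:complements}

\begin{notation}
We write $z \cdot w = \sum z_jw_j$, and $\bar{p}$ for $p$ with its coefficients
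conjugated. The \emph{rank} of a function of $(z,w)$ is the least number of
products $\varphi(z)\psi(w)$ that add up to it. For a polynomial, this is the rank
of the matrix of coefficients. A \emph{general} point or plane is one in a
suitable nonempty Zariski open set.
\end{notation}

Let $p \colon \B_n \to \B_N$ be a polynomial proper map of degree $d$.
Polarizing the condition on the sphere, we find a polynomial $Q$ of degree $d-1$
in each of $z$ and $w$ such that
\begin{equation} \label{eq:Q}
p(z) \cdot \bar{p}(w) - 1 = (z \cdot w - 1)\, Q(z,w) .
\end{equation}
Let $\cU$ be the span of the polynomials $Q(\cdot,w)$, $w \in \C^n$.
If \eqref{eq:growth} fails, there is a sequence $z^{(k)}$ with
\begin{equation} \label{eq:seq}
\norm{z^{(k)}} \to \infty, \qquad
z^{(k)}/\norm{z^{(k)}} \to v, \qquad
p(z^{(k)}) \text{ bounded}.
\end{equation}

\begin{lemma} \label{lem:U}
The elements of $\cU$ have no common zero in $\C^n$, and they tend to $0$ along
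any sequence as in \eqref{eq:seq}. In particular, \eqref{eq:growth} holds if
$1 \in \cU$, and hence if $d \leq 2$.
\end{lemma}

\begin{proof}
At a common zero $z$, we would have $p(z) \cdot \bar{p}(w) = 1$ for all $w$.
Taking $w = \bar{z}$ gives $\norm{p(z)} = 1$, and then taking $w=0$ contradicts
$\norm{p(0)} < 1$.
If $v \cdot w \neq 0$, then $z^{(k)} \cdot w \to \infty$, so $Q(z^{(k)},w) \to 0$ by
\eqref{eq:Q}. Such $w$ are dense, so the corresponding $Q(\cdot,w)$ span $\cU$.
Finally, if $d \leq 2$, then $\cU$ is a vector space of affine functions with no
common zero, and every such space contains $1$.
\end{proof}

We now homogenize. Write $Z = (z_0,z)$, $W = (w_0,w)$, and
$\sigma(Z,W) = z \cdot w - z_0w_0$, and let
$F = (F_0,\ldots,F_N) = z_0^d\bigl(1,p(z/z_0)\bigr)$.
We regard $\cU$ as a space of forms of degree $d-1$ in $Z$ when convenient.
Then \eqref{eq:Q} becomes
\begin{equation} \label{eq:Qhom}
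\sum_{j=1}^N F_j(Z)\bar{F}_j(W) - F_0(Z)\bar{F}_0(W) = \sigma(Z,W)\, Q(Z,W) .
\end{equation}
The \emph{base locus} $X = \{F=0\} \subset \bP^n$ lies in the hyperplane $z_0=0$
and has dimension at most $n-2$. By \eqref{eq:Qhom}, every element of $\cU$
vanishes on $X$.

For maps from $\B_3$ to $\B_6$ we use the following known facts.
A rational proper map $\B_3 \to \B_6$ has a geometric rank
$\kappa_0 \in \{0,1,2\}$. If $\kappa_0 = 0$, its degree is $1$ \cite{Hu99}.
If $\kappa_0 = 1$, its degree is at most $\frac{N-1}{n-1} = \frac{5}{2}$
\cite{HJX06}. If $\kappa_0 = 2$, then by Huang's normal form
\cite[Lemma~3.2]{Hu03} (see also \cite[Section~2]{AH}), after projective changes
of coordinates in the source and the target, the map agrees to second order at
$y=0$ with
\begin{equation} \label{eq:normal}
\bigl( y_1 + \lambda_1 y_1y_3,\ y_2 + \lambda_2 y_2y_3,\
\mu_1 y_1^2 + y_3 l_1,\ \mu_2 y_1y_2 + y_3 l_2,\ \mu_3 y_2^2 + y_3 l_3,\ y_3 \bigr),
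\end{equation}
where $\mu_j > 0$ and the $l_j$ are linear forms in $y$.
The first step of the next proof recovers the map along a plane from a $2$-jet.
It is a version of the argument by which Huang--Ji--Xu~\cite{HJX05} and
Al Helal~\cite{AH} obtain $d \leq 4$.
Maps of maximal geometric rank are also the subject of \cite{YY}, on which we do
not rely.

\begin{lemma} \label{lem:36}
Every polynomial proper map $p \colon \B_3 \to \B_6$ satisfies \eqref{eq:growth}.
\end{lemma}

\begin{proof}
Suppose not, and fix a sequence as in \eqref{eq:seq}. By Lemma~\ref{lem:U},
$d \geq 3$, so $\kappa_0 = 2$. In \eqref{eq:normal}, the six components and the
constant $1$ have linearly independent $2$-jets, and their restrictions to
$y_3=0$ span the six-dimensional space of $2$-jets on that plane.
Both properties are projectively invariant and Zariski open. Hence they hold for
$\bar{F}_0,\ldots,\bar{F}_6$ at a general point $W \in \bP^3$ and a general plane
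through $W$.

Fix a general $W$. Then $E = \{ Z : \sigma(Z,W) = 0 \}$ is a general plane; let
$\ell_E = \sigma(\cdot,W)$ be its equation. Put $S = \C[Z]$ and $S' = S/(\ell_E)$,
with graded pieces $S_k$ and $S'_k$, and let $\cU' \subset S'_{d-1}$ be the
restriction of $\cU$ to $E$.

\emph{Step 1: Three linear syzygies.}
Work in an affine chart at $W$, with local ring $\cO$ and maximal ideal $\fm$.
The linear combinations of the $\bar{F}_j$ that vanish at $W$ give a
six-dimensional subspace $T$ of the nine-dimensional space $\fm/\fm^3$.
As $Z$ runs over $E$, the equation $\sigma(Z,\cdot) = 0$ runs over the planes
through $W$. Multiplication by $\sigma(Z,\cdot)$ defines
\[
M(Z) \colon \cO/\fm^2 \to (\fm/\fm^3)/T ,
\]
a $3 \times 4$ matrix of linear forms on $E$. Its kernel is isomorphic to the
space of those combinations of the $\bar{F}_j$ whose $2$-jet along the plane
$\sigma(Z,\cdot)=0$ is zero. For general $Z$ this space has dimension $7-6=1$, so
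$M$ has generic rank $3$.

Let $u(Z) = (u_0,\ldots,u_3)$ be the $1$-jet of $Q(Z,\cdot)$ at $W$, so that
$u_i \in \cU'$, and let $I \subset S'$ be the ideal generated by the $u_i$.
The $2$-jet of the left side of \eqref{eq:Qhom} at $W$ is $\sigma(Z,\cdot)u(Z)$.
Therefore $Mu = 0$. Also, as the $2$-jets of the $\bar{F}_j$ are independent, each
$F_j|_E$ lies in $I$. So the zeros of $I$ lie in the finite set $X \cap E$, and
the $u_i$ have no common factor. By Cramer's rule, the vector of signed maximal
minors of $M$ equals $\lambda u$ for a nonzero form $\lambda$. The minors are
cubics, so $d \leq 4$.

\emph{Step 2: A rank inequality.}
Let $\rho = \dim \cU = \rank Q$. Expanding $\sigma Q$ into $4\rho$ products writes
its matrix of coefficients as $ADA^*$, where $D$ is invertible of size $4\rho$
and $\rank A = \dim S_1\cU$. By \eqref{eq:Qhom} and Sylvester's rank inequality,
$7 \geq 2 \dim S_1\cU - 4\rho$. The kernel of the restriction
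$S_1\cU \to S'_1\cU'$ contains $\ell_E\,\cU$, so
$\dim S_1\cU \geq \rho + \dim S'_1\cU'$. Hence
\begin{equation} \label{eq:sylvester}
\dim S'_1\cU' \leq \rho + 3 .
\end{equation}

\emph{Step 3: The case $d=4$.}
Here $\lambda$ is constant, so $I$ is the ideal of maximal minors of $M$.
The Hilbert--Burch theorem \cite[Theorem~20.15]{Ei} gives an exact sequence
\[
0 \to S'(-4)^3 \to S'(-3)^4 \to I \to 0 .
\]
Thus $I_2 = 0$, $\dim I_3 = 4$, $\dim I_4 = 9$, and $S'/I$ is Cohen--Macaulay of
dimension one. In particular, a linear form with no zero on $X \cap E$ is not a
zero divisor modulo $I$. For general $W'$, this applies to $\sigma(\cdot,W')$,
and \eqref{eq:Qhom} gives $Q(\cdot,W')|_E \in I$. So $\cU' = I_3$.

Suppose $\ell_E\, a \in \cU$ for a quadratic form $a$. Let $\tilde{E}$ be another
general plane, with corresponding ideal $\tilde{I}$. It misses $X \cap E$, so
$\ell_E$ is not a zero divisor modulo $\tilde{I}$, and
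$a|_{\tilde{E}} \in \tilde{I}_2 = 0$. As $\tilde{E}$ is general, $a=0$.
Hence $\rho = \dim \cU' = 4$, and \eqref{eq:sylvester} reads $9 \leq 7$, which is
false.

\emph{Step 4: The case $d=3$.}
We claim that the conics $u_i$ have a common zero. If not, their span contains a
regular sequence of three conics. Such a sequence has no linear syzygy, so if the
span has dimension $3$, then $M$ has rank at most $1$. Suppose the span has
dimension $4$. The quotient of $S'$ by the regular sequence is Gorenstein with
Hilbert function $1,3,3,1$, so some linear multiple of the fourth conic is nonzero
in it. Then $I_3 = S'_3$, and the $u_i$ have only $12-10=2$ independent linear
syzygies. Both cases contradict Step 1, and the claim follows.

So $X$ meets a general plane, and it contains an irreducible curve $C$.
Next, restrict $\cU'$ to a line in $E$ that misses $X$. The restriction contains
two coprime binary quadratics, whose linear multiples span the four-dimensional
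space of binary cubics. As in Step 2, we get
$\dim S'_1\cU' \geq \dim \cU' + 4$, so $\rho > \dim \cU'$ by
\eqref{eq:sylvester}. That is, for general $E$ there is a nonzero linear form
$a_E$ with $\ell_E\, a_E \in \cU$.

Set $z_0=1$, so that $S_1$ is the space of affine functions on $\C^3$.
For general $E$ we have $\ell_E(z^{(k)}) \to \infty$, so $a_E(z^{(k)}) \to 0$ by
Lemma~\ref{lem:U}. In particular, $a_E$ is not constant. Since $\cU$ vanishes on
$C$ and $C \not\subset E$, the curve $C$ is the line at infinity of the plane
$a_E=0$. This determines the linear part of $a_E$ up to scale, and then
$a_E(z^{(k)}) \to 0$ determines its constant term. So we may take $a_E = a$
independent of $E$, and $aS_1 \subset \cU$.

As $\cU$ vanishes on $C$, the quadratic part of each of its elements is divisible
by the linear part of $a$. Hence $\cU = aS_1 + \cU_1$, where $\cU_1$ is the space
of affine functions in $\cU$. Since $a \in \cU_1$, a common zero of $\cU_1$ would
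be a common zero of $\cU$. There is none, so $1 \in \cU_1$, contradicting
Lemma~\ref{lem:U}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complements}]
(i) Degree at most two is Lemma~\ref{lem:U}. Otherwise, add zero components so
that $N = 3n-3$. For $n \geq 4$, every rational proper map
$\B_n \to \B_{3n-3}$ has degree at most two \cite{HJX06,AHJY}.
The case $n=3$ is Lemma~\ref{lem:36}. For $n=2$, Faran's theorem~\cite{Fa} says
that a rational proper map $\B_2 \to \B_3$ of degree more than two equals
$(z_1^3,\sqrt{3}z_1z_2,z_2^3)$ up to automorphisms of the balls. This map has
empty base locus, and automorphisms are projective linear. So $X$ is empty, that
is, the top degree part of $p$ vanishes only at the origin, and
\eqref{eq:growth} follows. The statement on complements now follows from
\cite[Theorem~1.1]{ALN}.

(ii) Put $\lambda = \norm{b}^{-2} > 1$, $a = \sqrt{\lambda+1}$,
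$c = \sqrt{\lambda-1}$, and $z'' = (z_3,\ldots,z_n)$. The cubic map
\begin{multline*}
g(z) = \Bigl( z_1(z_1z_2-a),\ z_2(az_1z_2-1),\ cz_1z_2 + \frac{a}{c},\
\sqrt{\lambda}\, z_2^3 \Bigr) \\
\oplus (z_1z_2-a)z'' \oplus \sqrt{\lambda}\, z_2^2z'' \oplus \sqrt{\lambda}\, z_2z''
\end{multline*}
has $4 + 3(n-2) = 3n-2$ components. With $x = \abs{z_1}^2$, $y = \abs{z_2}^2$,
$u = \norm{z''}^2$, and $s = x+y+u$, expanding gives
\[
\norm{g}^2 = 2a(1-s)\operatorname{Re}(z_1z_2) + (s+c^2)xy + \lambda sy^2
+ \lambda uy + y + a^2(x+u) + \frac{a^2}{c^2} .
\]
When $s=1$, this equals $\lambda y + y + a^2(x+u) + a^2/c^2 = \lambda a^2/c^2$.
So $\frac{c}{a\sqrt{\lambda}}\, g$ is a proper map of balls, and its value at the
origin has norm $\lambda^{-1/2} = \norm{b}$. Adding zero components and applying
a unitary, we obtain $p$ with $p(0)=b$. Finally, $g(t,a/t,0,\ldots,0)$ is bounded
as $t \to \infty$.
\end{proof}

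\section{Target dimension of \texorpdfstring{$m$}{m}-fold sphere maps}
\label{sec:mfold}

We first bound the rank of a polynomial that vanishes on $m$ concentric spheres,
which settles the case of polynomial maps. We then bring in the pole set to treat
rational maps. Each part ends with the corresponding examples.

Throughout, $n \geq 2$ and $f = \frac{p}{q}$ is an $m$-fold sphere map in lowest
terms. The zero set of $q$ misses the sphere of radius $r_m$ and has no compact
component, so $q(0) \neq 0$. We write
\[
s = z \cdot w, \qquad t_j = r_j^2, \qquad \Pi(t) = \prod_{j=1}^m (t-t_j), \qquad
P(z,w) = p(z) \cdot \bar{p}(w) ,
\]
so that $\rank P \leq N$. Let $B(t) = \sum_{k<m} B_kt^k$ be the real polynomial
with $B(t_j) = R_j^2$. By polarization, $P - B(s)q(z)\bar{q}(w)$ is divisible by
each $s-t_j$. Hence, as in \cite{ALN}, there is a polynomial $Q$ with
\begin{equation} \label{eq:newton}
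P(z,w) = B(s)\, q(z)\bar{q}(w) + \Pi(s)\, Q(z,w) .
\end{equation}
If $\norm{f}^2$ is invariant under $U(n)$, for example if $Q=0$, then $f$ is
$\infty$-fold.

\subsection{Polynomial maps}

\begin{definition}
A finite subset $\Sigma$ of a real affine space $L$ is \emph{$m$-thick in $L$} if
no nonzero polynomial function on $L$ of degree at most $m$ vanishes on $\Sigma$.
\end{definition}

Such a set has at least $\binom{\dim L + m}{m}$ points. If we remove from it the
points of a hyperplane of $L$, the rest is $(m-1)$-thick.
The \emph{support} of a polynomial is the set of exponents of its monomials.
We use Descartes' rule of signs: the coefficients of a nonzero real polynomial
with $m$ positive roots change sign at least $m$ times. By taking real or
imaginary parts, a nonzero complex polynomial with $m$ distinct positive roots has
at least $m+1$ terms.

\begin{lemma} \label{lem:thick}
Let $G(x_1,\ldots,x_k)$ be a nonzero polynomial, $k \geq 1$, and
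$\sigma = x_1 + \cdots + x_k$.
\begin{enumerate}
\item If $G$ is homogeneous of degree $\ell$ and divisible by $\sigma^m$, then its
support is $m$-thick in the hyperplane $\alpha_1 + \cdots + \alpha_k = \ell$.
\item If $G$ is divisible by $\Pi(\sigma)$, then its support is $m$-thick in
$\R^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $G = \sigma^J G_1$ with $J \geq m$ and $\sigma \nmid G_1$. Suppose a
nonzero polynomial $A(\alpha_1,\ldots,\alpha_{k-1})$ of degree $r \leq m$, with top
degree part $A_r$, vanishes on the support. Then, modulo $\sigma^{J-r+1}$,
\[
0 = A(x_1\partial_1,\ldots,x_{k-1}\partial_{k-1})\,G
\equiv \frac{J!}{(J-r)!}\, A_r(x_1,\ldots,x_{k-1})\, \sigma^{J-r} G_1 .
\]
This is impossible, as $\sigma$ divides neither $A_r$ nor $G_1$.

(ii) Let $G_\ell$ be the homogeneous parts of $G$, and let
$g_\ell(x_1,\ldots,x_{k-1})$ be the restriction of $G_\ell$ to $\sigma=1$.
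Then $\sum_\ell t_j^\ell g_\ell = 0$ for each $j$. Let $\delta$ be the largest
degree of the $g_\ell$, and pick a monomial of degree $\delta$ that occurs in one
of them. Its coefficient in $\sum_\ell t^\ell g_\ell$ is a nonzero polynomial in
$t$ with $m$ positive roots. So there are
$\delta \leq \ell_0 < \cdots < \ell_m$ with $\deg g_{\ell_i} = \delta$.
Now $G_{\ell_i} = \sigma^{\ell_i} g_{\ell_i}(x_1/\sigma,\ldots,x_{k-1}/\sigma)$ is
divisible by $\sigma^{\ell_i-\delta}$, hence by $\sigma^i$. By (i), the support of
$G$ contains an $i$-thick subset of the hyperplane
$L_i = \{\alpha_1 + \cdots + \alpha_k = \ell_i\}$ for $i = 0,\ldots,m$.
A polynomial of degree at most $m$ that vanishes on the support is therefore
divisible by the equation of $L_m$, the quotient is divisible by the equation of
$L_{m-1}$, and so on. Having $m+1$ linear factors, it is zero.
\end{proof}

Give the monomial $z^\alpha w^\beta$ the \emph{weight} $\alpha-\beta$.
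For a polynomial $A(z,w)$, let $A_\gamma$ be its part of weight $\gamma$.
Call $\gamma$ an \emph{extreme weight} of $A$ if it is a vertex of the convex hull
of the weights that occur. For $\omega \in \R^n$ and $\epsilon > 0$, write
$\epsilon^\omega z = (\epsilon^{\omega_1}z_1,\ldots,\epsilon^{\omega_n}z_n)$.
The idea of passing to an extreme weight comes from the work of D'Angelo and
Lebl~\cite{DL} on multiples of $\norm{z}^{2m}$. For two spheres, a rank bound of
the following kind is in \cite[Section~4]{ALN2}.

\begin{lemma} \label{lem:rank}
If $\gamma$ is an extreme weight of $A$ and $\Pi(s)$ divides $A_\gamma$, then
$\rank A \geq \binom{n+m}{m}$. In particular, this bound holds for every nonzero
multiple of $\Pi(s)$.
\end{lemma}

\begin{proof}
Choose $\omega$ so that, among the weights of $A$, the product with $\omega$ is
largest only at $\gamma$. Then
$\epsilon^{\omega \cdot \gamma} A(\epsilon^{-\omega}z,\epsilon^\omega w) \to A_\gamma$
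as $\epsilon \to 0$, so $\rank A \geq \rank A_\gamma$.
The polynomial $A_\gamma$ is a monomial times $G(z_1w_1,\ldots,z_nw_n)$, and its
rank is the number of terms of $G$. As $\Pi(s)$ has weight zero, $G$ is divisible
by $\Pi(x_1+\cdots+x_n)$, and Lemma~\ref{lem:thick} applies.
For the same reason, if $\Pi(s)$ divides $A$, then it divides each $A_\gamma$.
\end{proof}

The next result contains the statements on polynomials in
Theorem~\ref{thm:mfold}.

\begin{theorem} \label{thm:poly}
A polynomial $m$-fold sphere map that is not $\infty$-fold has
$N \geq \binom{n+m}{m}$. For $n=2$ and any radii, equality is attained by a
monomial map that is not $(m+1)$-fold.
\end{theorem}

\begin{proof}
Some unitary does not preserve $\norm{p}^2$. After a unitary change of coordinates
it is diagonal. Then $P$ has a nonzero weight, hence a nonzero extreme weight
$\gamma$. By \eqref{eq:newton} with $q=1$, we have $P_\gamma = \Pi(s)Q_\gamma$,
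and Lemma~\ref{lem:rank} gives the bound.

For the example, write $\Pi(t) = \sum_{j=0}^m (-1)^{m-j}c_jt^j$ with $c_j > 0$, and
let $J$ be the set of $j \in \{0,\ldots,m\}$ with $m-j$ odd. For $n=2$,
\[
\abs{z_1}^2\, \Pi(\norm{z}^2) + \sum_{j \in J} c_j \norm{z}^{2j+2}
= \sum_{j \notin J} c_j \abs{z_1}^2 \norm{z}^{2j}
+ \sum_{j \in J} c_j \abs{z_2}^2 \norm{z}^{2j} .
\]
The right side is the squared norm of a monomial map with
$\sum_{j=0}^m (j+1) = \binom{m+2}{2}$ components. The left side is constant on the
sphere of radius $r>0$ exactly when $\Pi(r^2)=0$.
\end{proof}

\subsection{Rational maps}

One of the two bounds in part (ii) of Theorem~\ref{thm:mfold} is now immediate.

\begin{proposition} \label{prop:half}
If $f$ is not $\infty$-fold, then $2N \geq \binom{n+m}{m}$.
\end{proposition}

\begin{proof}
Take a unitary $U$ that does not preserve $\norm{f}^2$. The polynomial
$\norm{p}^2\abs{q \circ U}^2 - \norm{p \circ U}^2\abs{q}^2$ is nonzero and vanishes
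on the $m$ spheres. Its polarization is a multiple of $\Pi(s)$ of rank at most
$2N$, so Lemma~\ref{lem:rank} applies.
\end{proof}

For the other bound, we first show that a map with a small target has a large
symmetry group. Write $z = (z_1,z')$.

\begin{lemma} \label{lem:symmetry}
Suppose $f$ is not $\infty$-fold and $N < h_m + h_{m-1}$. Then
$e = \deg q \geq 1$ and $\deg p \leq e+m-1$. Moreover, after a unitary change of
coordinates, $q$ depends only on $z_1$, and $\norm{p}^2$ is invariant under
$U(n-1)$ acting on $z'$.
\end{lemma}

\begin{proof}
As $N < \binom{n+m}{m}$, Theorem~\ref{thm:poly} gives $e \geq 1$. Let $d = \deg p$.
For a space $\cW$ of polynomials in $w$ of degree at most $d$, define
\[
\cZ(\cW) = \Bigl\{ [z_0:z] \in \bP^n : \cW \text{ contains a nonzero multiple of }
\prod_{j=1}^m (z \cdot w - t_jz_0) \Bigr\} .
\]
The condition is closed jointly in the point and in $\cW$, viewed in a
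Grassmannian: normalize the cofactors and pass to a convergent subsequence.

Let $\cW$ be the span of the components of $\bar{p}$, so $\dim \cW \leq N$.
If $q(z)=0$ and $p(z) \neq 0$, then $P(z,\cdot) \in \cW$ is nonzero, and by
\eqref{eq:newton} it is a multiple of $\Pi(z \cdot w)$. Since $f$ is in lowest
terms, such points are dense in the zero set of the homogenization
$\hat{q}(z_0,z)$ of $q$. So $\cZ(\cW) \supset \{\hat{q}=0\}$.
If $d \geq e+m$, then the part of \eqref{eq:newton} of degree $d$ in $z$ shows
that $s^m$ divides $p_d(z) \cdot \bar{p}(w) \not\equiv 0$, where $p_d$ is the top
degree part of $p$. In that case $\cZ(\cW)$ also contains $\{z_0=0\}$.

Let $a$ be a vertex of the convex hull of the support of $q$, and put
$a_0 = e - \abs{a}$. Choose $\omega \in \R^n$ with rationally independent entries
so that $\omega \cdot \alpha$ is largest on this support at $\alpha = a$.
As $\epsilon \to 0$,
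\[
\epsilon^{\omega \cdot a}\, \hat{q}(z_0,\epsilon^{-\omega}z) \to c\, z_0^{a_0}z^a,
\qquad
\cW_\epsilon = \{ g(\epsilon^\omega w) : g \in \cW \} \to \cW_0 ,
\]
where $c \neq 0$ and $\cW_0$ is spanned by $\dim \cW$ monomials $w^\beta$,
$\beta \in \Lambda$. For the second limit, take a basis of $\cW$ whose monomials
of least $\omega \cdot \beta$ are distinct.
The set $\cZ(\cW_\epsilon)$ contains the zeros of
$\hat{q}(z_0,\epsilon^{-\omega}z)$. By Hurwitz's theorem and closedness,
$\cZ(\cW_0)$ contains $\{z_i=0\}$ for each $i \in \{0,\ldots,n\}$ with $a_i > 0$.
It also contains $\{z_0=0\}$ if $d \geq e+m$.

We claim that $\cZ(\cW_0)$ contains at most one of the hyperplanes $\{z_i=0\}$.
If it contains $\{z_i=0\}$ with $i \geq 1$, then $\cW_0$ contains a nonzero
multiple of $\Pi(\sum_{k \neq i} w_k)$. Lemma~\ref{lem:thick}(ii), applied to the
coefficient of a power of $w_i$, shows that $\Lambda$ contains an $m$-thick subset
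of a hyperplane $\beta_i = \text{const}$. If it contains $\{z_0=0\}$, then $\cW_0$
contains a nonzero multiple of $(\sum_k w_k)^m$. Lemma~\ref{lem:thick}(i), applied
to a homogeneous part, gives the same conclusion for a hyperplane
$\sum_k \beta_k = \text{const}$. Hyperplanes arising from different $i$ are not
parallel. If there were two, $\Lambda$ would have at least $h_m$ points on the
first and at least $h_{m-1}$ further points on the second. This contradicts
$N < h_m + h_{m-1}$ and proves the claim.

So in any unitary coordinates, each vertex $a$ is either $0$ or the exponent of
some $z_i^e$. There is a nonzero vertex, so the claim also gives $d \leq e+m-1$.
Let $v$ be a unit vector at which the top degree part of $q$ vanishes, and take
coordinates in which $v$ is the last basis vector. Then $z_n^e$ does not occur in
$q$, so every vertex has $a_n=0$, and $q$ is constant in the direction $v$.
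Such vectors span at least a hyperplane. Hence we may assume $q = q(z_1)$.

If $\norm{p}^2$ is not invariant under $U(n-1)$, then after a unitary change of
$z'$, some weight of $P$ lies off the first coordinate axis. So does some extreme
weight $\gamma$. All weights of $B(s)q(z)\bar{q}(w)$ lie on that axis, so
$P_\gamma = \Pi(s)Q_\gamma$. Lemma~\ref{lem:rank} then gives
$N \geq \binom{n+m}{m}$, a contradiction.
\end{proof}

The symmetric case is where we make real use of the positivity of $\norm{f}^2$.
Together with Proposition~\ref{prop:half}, the next result proves part (ii) of
Theorem~\ref{thm:mfold}.

\begin{theorem} \label{thm:rational}
If $m \geq 2$ and $f$ is not $\infty$-fold, then $N \geq h_m + h_{m-1}$.
\end{theorem}

\begin{proof}
Suppose not, and take the coordinates of Lemma~\ref{lem:symmetry}.
Put $\zeta = z_1$, $\eta = w_1$, $x = \zeta\eta$, and $y = z' \cdot w'$.
By invariance, $P$ and $Q$ are polynomials in $\zeta,\eta,y$, and
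\begin{equation} \label{eq:K}
f(z) \cdot \bar{f}(w) = \sum_{k=0}^D K_k(\zeta,\eta)\, y^k
= B(x+y) + \Pi(x+y)\, \frac{Q(\zeta,\eta,y)}{q(\zeta)\bar{q}(\eta)} ,
\end{equation}
where $K_D \neq 0$. As $Q \neq 0$, we have $D \geq m$. If $g_k(\zeta)$ is the
coefficient of $z_2^k$ in $f(\zeta,z_2,0,\ldots,0)$, then
$K_k = g_k(\zeta) \cdot \bar{g}_k(\eta)$, so $K_k$ is positive semidefinite.
Let $\rho_k = \rank K_k$. The rank of $y^k$ is $h'_k = \binom{n+k-2}{k}$, which is
nondecreasing in $k$, and $h'_0 + \cdots + h'_k = h_k$. We will show that
\begin{equation} \label{eq:goal}
\rho_k \geq 2 \quad \text{for } k \leq m-2, \qquad
\sum_{k \geq m-1} \rho_k \geq 3 .
\end{equation}
Since $D \geq m$, this yields the contradiction
\[
N \geq \sum_k h'_k\rho_k \geq 2(h'_0 + \cdots + h'_{m-1}) + h'_m = h_m + h_{m-1} .
\]

\emph{Step 1: Behavior at the origin and at infinity.}
Expand \eqref{eq:K} at $\zeta=\eta=0$ and keep the terms with equal powers of
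$\zeta$ and $\eta$. We get a series $A(x,y)$, polynomial of degree $D$ in $y$, with
nonnegative coefficients, such that $A - B(x+y)$ is divisible by $\Pi(x+y)$.
The difference is nonzero because $D \geq m$. Let $x^cG(y)$ be its term of lowest
order in $x$. Then $\Pi(y)$ divides $G$, so the coefficients of $G$ change sign at
least $m$ times. But the coefficient of $y^k$ is nonnegative for $k \geq m-c$, as
$\deg B < m$. Hence $c=0$, and the coefficients of $1,y,\ldots,y^{m-1}$ are all
nonzero, the last being negative. That is,
\begin{equation} \label{eq:signs}
K_k(0,0) \neq B_k \quad \text{for } k \leq m-1, \qquad
B_{m-1} > K_{m-1}(0,0) \geq 0 .
\end{equation}
Next, $\deg p \leq e+m-1$ and \eqref{eq:newton} show that $Q$ has degree less than
$e$ in $\zeta$. So \eqref{eq:K} gives
\begin{equation} \label{eq:limit}
\lim_{\epsilon \to 0} K_k(\zeta/\epsilon,\epsilon\eta)
= \sum_{j=k}^{m-1} \binom{j}{k} B_j x^{j-k} .
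\end{equation}

\emph{Step 2: The first inequality in \eqref{eq:goal}.}
Suppose $k \leq m-2$ and $K_k = \varphi(\zeta)\bar{\varphi}(\eta)$ for a scalar
function $\varphi$. The limit \eqref{eq:limit} then has rank at most one, so it
has only one term, a nonzero multiple of $x^{m-1-k}$. Thus $B_k = 0$.
If $\varphi(0) \neq 0$, the limit would be independent of $\eta$. So
$K_k(0,0) = 0$, contradicting \eqref{eq:signs}.

\emph{Step 3: The second inequality in \eqref{eq:goal}.}
Suppose it fails. By \eqref{eq:limit}, $K_{m-1} \neq 0$. So
$K_{m-1} = \varphi(\zeta)\bar{\varphi}(\eta)$ and
$K_D = \psi(\zeta)\bar{\psi}(\eta)$ for scalar functions $\varphi$ and $\psi$, and
$K_k = 0$ for $m-1 < k < D$. Put $y = t-x$ in \eqref{eq:K} and take the divided
difference of order $m-1$ in $t$ at $t_1,\ldots,t_m$. We obtain
\[
\Delta(x)\, \psi(\zeta)\bar{\psi}(\eta)
= B_{m-1} - \varphi(\zeta)\bar{\varphi}(\eta) ,
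\]
where $\Delta(x)$ is the divided difference of $(t-x)^D$. The divided difference
of $t^i$ at these positive nodes is zero for $i < m-1$ and positive for
$i \geq m-1$. So $\Delta$ has exactly $D-m+2$ terms, and this is the rank of the
left side. The right side has rank at most two. Hence $D=m$ and
$\Span\{\psi,\zeta\psi\} = \Span\{1,\varphi\}$, so that $1/\psi$ is a polynomial of
degree at most one.

As $D=m$, the fraction in \eqref{eq:K} equals $\psi(\zeta)\bar{\psi}(\eta)$.
The function $\psi$ is holomorphic at $0$, and it is not constant as $f$ is not
$\infty$-fold. After multiplying $z$ and $f$ by constants, which only rescales
the radii, we may assume $\psi = 1/(1-\zeta)$. Then
\begin{equation} \label{eq:model}
k!\,(1-\zeta)(1-\eta)K_k = B^{(k)}(x)(1-\zeta)(1-\eta) + \Pi^{(k)}(x) .
\end{equation}
Write $\Pi^{(m-2)}(x) = \frac{m!}{2}(x^2 - \tau x + \kappa)$ and
$B^{(m-2)}(x) = \frac{m!}{2}(b_1x + b_0)$. By Rolle's theorem, $\Pi^{(m-2)}$ has
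two distinct real roots, so $\tau^2 > 4\kappa$.
For $k=m-1$, the matrix of coefficients of \eqref{eq:model} is $\frac{m!}{2}$ times
\[
\begin{pmatrix} b_1-\tau & -b_1 \\ -b_1 & b_1+2 \end{pmatrix} .
\]
It has rank one, so $b_1(1-\tau/2) = \tau$. For $k=m-2$, the matrix of
coefficients is positive semidefinite, and its quadratic form is $\frac{m!}{2}$
times
\[
b_0(v_0-v_1)^2 + b_1(v_1-v_2)^2 + \kappa v_0^2 - \tau v_1^2 + v_2^2 .
\]
At $v = (1,1,\tau/2)$ this equals
$\tau(1-\tau/2) + \kappa - \tau + \tau^2/4 = \kappa - \tau^2/4 < 0$.
This contradiction proves \eqref{eq:goal}.
\end{proof}

The following construction completes the proof of Theorem~\ref{thm:mfold}.
Squared norms of the same general shape are used in \cite{ALN}; here we choose
the coefficients so that the rank drops.

\begin{theorem} \label{thm:example}
For any radii $r_1 < \cdots < r_m$, there is a rational $m$-fold sphere map with
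$N = \binom{n+m}{m} - \lceil m/2 \rceil$ that is not $(m+1)$-fold.
\end{theorem}

\begin{proof}
Let $c_j$ and $J$ be as in the proof of Theorem~\ref{thm:poly}, so $J$ has
$\lceil m/2 \rceil$ elements. Put $\tau_j = c_j/c_{j+1}$ for $j \in J$. Then
\[
\Pi(t) = \sum_{j \in J} c_{j+1}t^j(t-\tau_j) + c_* ,
\]
where $c_* = c_0$ if $m$ is even and $c_* = 0$ if $m$ is odd.
Choose $a>0$ with $a^2t_m < 1$ and all $a^2\tau_j < 1$, and set
$\beta_j = \tau_j/(1-a^2\tau_j)$. Expanding shows that
\[
\norm{z}^2 - \tau_j + \beta_j\abs{1-az_1}^2 = \norm{L_j(z)}^2, \qquad
L_j(z) = \Bigl( \frac{z_1 - a\tau_j}{\sqrt{1-a^2\tau_j}},\ z' \Bigr) .
\]
Let $p = \sqrt{c_*} \oplus \bigoplus_{j \in J} \sqrt{c_{j+1}}\, H_j \otimes L_j$ and
$f = p/(1-az_1)$. Then
\[
\norm{f(z)}^2 = \sum_{j \in J} c_{j+1}\beta_j\norm{z}^{2j}
+ \frac{\Pi(\norm{z}^2)}{\abs{1-az_1}^2} ,
\]
which is constant on the sphere of radius $r>0$ exactly when $\Pi(r^2)=0$.
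The components of $H_j \otimes L_j$ involve only the degrees $j$ and $j+1$ and
vanish at $(a\tau_j,0) \neq 0$, so they span at most $h_j + h_{j+1} - 1$
dimensions. Hence the components of $p$ span at most
$\binom{n+m}{m} - \lceil m/2 \rceil$ dimensions. It remains to apply a unitary and
adjust the number of zero components.
\end{proof}

\section{Maps of differences of concentric balls} \label{sec:annuli}

\begin{proof}[Proof of Corollary~\ref{cor:annuli}]
By \cite[Theorem~1.2]{ALN} (see also \cite[Section~2]{ALN2}), the proper
holomorphic maps between the two annuli are exactly the rational $2$-fold sphere
maps with $(r_1,r_2) = (r,1)$ and $(R_1,R_2) = (R,1)$.
Since $h_2 + h_1 = \frac{n(n+3)}{2}$, Theorem~\ref{thm:rational} shows that $f$ is
$\infty$-fold. By \cite[Theorem~1.4]{ALN},
$\norm{f}^2 = \sum_k C_k\norm{z}^{2k}$ with $C_k \geq 0$ and $\sum_k C_k = 1$.
Comparing ranks,
\[
\sum_{C_k > 0} h_k \leq N < h_1 + h_2 .
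\]
So $C_d > 0$ for exactly one $d \geq 1$, and $h_d < h_1 + h_2$.
If $n \geq 3$, then $h_3 - h_2 = \binom{n+1}{3} \geq h_1$, so $d \leq 2$.
If $n=2$, the inequality reads $d+1 < 5$. With $c = \sqrt{C_0}$, the maps $f$ and
$\sqrt{1-c^2}\,H_d \oplus c$ have the same squared norm, so they agree up to a
unitary and zero components \cite{DA}.
Sharpness follows from Theorem~\ref{thm:example} with $m=2$, after scaling, or
from the maps of degree two in \cite{ALN2}.
\end{proof}

\end{document}
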